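\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\frL}{\mathfrak L}\newcommand{\frq}{\mathfrak q}
\newcommand{\ot}{\otimes}
\newcommand{\Qlbar}{\overline{\mathbf Q}_\ell}
\DeclareMathOperator{\Sht}{Sht}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hk}{Hk}\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\pr}{pr}
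\DeclareMathOperator{\eu}{eu}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Pic}{Pic}

\title[Generic modularity of higher theta series]{Modularity of higher theta
series on the generic fiber:\\ a proof by B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Yun and Zhang proved that higher theta series for unitary groups over
function fields are modular in the $\ell$-adic cohomology of the generic fiber.
We give a short proof of their theorem, which works directly in Chow groups and
for every similitude factor. Its core is a Fourier duality for the cycles
attached to a chain of sub-bundles joining a bundle to its Frobenius twist. We
obtain this duality by computing two top Chern classes on a projective bundle.
The proof needs no sheaf-theoretic Fourier transform, cohomological
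correspondences, or trace formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical theta series are modular because the Fourier transform carries a
lattice to its dual and a Gaussian to a Gaussian. This argument goes back to
Poisson and Jacobi, and Weil \cite{Weil} gave it its general form. In Kudla's
arithmetic theta series \cite{Kud} the lattice points are replaced by algebraic
cycles, and there is no evident summation formula to appeal to.

Over function fields, Feng, Yun and Zhang \cite{FYZ1,FYZ2} constructed
\emph{higher theta series} from special cycles on moduli stacks of Hermitian
shtukas with $r$ legs, and conjectured that they are modular. In \cite{FYZ3}
they discovered that a summation formula does exist for the cohomology classes
of these cycles on the generic fiber, and deduced modularity there. To prove
the formula they developed a sheaf-cycle correspondence and a Fourier theory on
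derived vector bundles.

Here we show that the summation formula follows from classical intersection
theory. It concerns only sub-bundles of a trivial bundle, and its proof takes
about two pages.

\subsection{Formulation of the results}
Let $k=\mathbf F_q$ with $q$ odd, let $X$ be a smooth, projective,
geometrically connected curve over $k$, and let $\nu\colon X'\to X$ be \'etale
of degree two, with involution $\sigma$. Take integers $1\le m\le n$ and
$r\ge0$, and a prime $\ell\nmid q$. The objects in play are the following.
\begin{itemize}
\item A point of $\Bun_{GU^-(2m)}(k)$ consists of a line bundle $\frL$ on $X$,
a rank $2m$ bundle $\cG$ on $X'$, and a skew-Hermitian isomorphism
$h_\cG\colon\cG\to\sigma^*\cG^*\ot\nu^*\frL$.
\item A point of $\Bun_{\widetilde P_m}(k)$ consists of the same data together
with a Lagrangian sub-bundle $\cE\subset\cG$.
\item The stack $\Sht^r_{GU(n)}\to(X')^r$ classifies rank $n$ Hermitian shtukas
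with similitude. It is exhausted by the quasi-compact Harder--Narasimhan
truncations $\Sht^{r,\le\mu}_{GU(n)}$.
\end{itemize}
The higher theta series, recalled in \S\ref{ss:theta}, is a function
\[
\widetilde Z^r_m\colon\Bun_{\widetilde P_m}(k)\longrightarrow
\CH_{r(n-m)}(\Sht^r_{GU(n)}).
\]
Let $F'$ be the ring of rational functions on $X'$, and put
$\eta^r=\operatorname{Spec}(F'\ot_k\cdots\ot_kF')$, with $r$ factors. The
following is the main theorem of \cite{FYZ3}.

\begin{thm}\label{thm:main}
The image of $\widetilde Z^r_m(\cG,\cE)$ in the limit of $\ell$-adic
Borel--Moore homology groups
\[
\varprojlim_\mu\ \mathrm H^{\mathrm{BM}}_{2r(n-m)}
\bigl(\Sht^{r,\le\mu}_{GU(n)}\times_{(X')^r}\eta^r\bigr)
\]
does not depend on $\cE$. It therefore defines a function on
$\Bun_{GU^-(2m)}(k)$.
\end{thm}

We prove it in the following stronger form.

\begin{thm}\label{thm:chow}
Let $\cE_1,\cE_2\subset\cG$ be Lagrangian sub-bundles, and let
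$\cU\subset\Sht^r_{GU(n)}$ be a quasi-compact open substack. There is a finite
set $\Sigma$ of closed points of $X'$ such that $\widetilde Z^r_m(\cG,\cE_1)$
and $\widetilde Z^r_m(\cG,\cE_2)$ have the same image in
\[
\CH_{r(n-m)}\bigl(\cU\times_{(X')^r}(X'-\Sigma)^r\bigr).
\]
\end{thm}

Since $\eta^r$ maps into $(X'-\Sigma)^r$, Theorem \ref{thm:main} follows by
taking $\cU=\Sht^{r,\le\mu}_{GU(n)}$ and applying the cycle class map.

\begin{remark}
The legs may coincide or be conjugate to one another, and $\frL$ is arbitrary.
We prove nothing about legs lying in $\Sigma$, so we do not recover the full
Modularity Conjecture \cite[Conjecture 4.15]{FYZ2}.
\end{remark}

\subsection{Comparison to earlier proofs}

\subsubsection{The work of Feng--Yun--Zhang}
Our overall plan is that of \cite[\S2, \S10]{FYZ3}. One reduces to two
transverse Lagrangians, twists them to kill $H^1$, and adds level structure.
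One then shows that a finite Fourier transform exchanges the two families of
special cycles, and pairs this identity with a Gaussian. All of these ideas are
due to those authors.

The difference lies in the proof of the Fourier identity. In \cite{FYZ3} the
cycles are written as traces of cohomological correspondences, the
correspondences are shown to be Fourier dual, and the trace is shown to commute
with the Fourier transform. This occupies \S\S3--9 and both appendices of that
paper. Our \S\ref{s:fourier} replaces it. We use no result of \cite{FYZ3}, and
we prove the remaining steps in full.

\subsubsection{The work of Feng--Khan, and later developments}
Generic modularity in Chow groups was first proved by Feng and Khan \cite{FK},
who carried out the method of \cite{FYZ3} with motivic sheaves. Thus what is
new in Theorem \ref{thm:chow} is its proof. A proof of the full conjecture is
the subject of \cite{FYZ4}. We know that paper only through Zhou's article
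\cite{Zhou}, which constructs a motivic derived Fourier transform used in it.

\subsubsection{Local modularity}
Li and Zhang \cite[\S6]{LZ} proved a related Fourier invariance for special
cycles restricted to Deligne--Lusztig varieties in unitary Rapoport--Zink
spaces. Their argument draws on the Tate classes of those particular varieties.
Theorem \ref{thm:fourier} below requires no knowledge of the cohomology or the
Chow groups of the base.

\subsection{New ingredients}

\subsubsection{All special cycles as one zero locus}
With level structure, the special cycles give a function $v\mapsto z(v)$ from a
finite $k$-vector space $V$ to a Chow group. We homogenize the equation
``$a$ is fixed by Frobenius'' to $a^{(q)}=y^{q-1}a$. The result has no
solutions at infinity, so B\'ezout's theorem, in the form of a top Chern class
on a projective bundle, computes $\sum_vz(v)$. Raising the other, linear,
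equations to the $q$-th power puts all legs on the same footing.

\subsubsection{Affine hyperplanes}
To find the Fourier transform of $z$ at $w\in V^*$, we also need the sums of
$z$ over the hyperplanes $w=\lambda$ for $\lambda\ne0$. The factorization
\[
w(a)^q-y^{q-1}w(a)=\prod_{\lambda\in k}\bigl(w(a)-\lambda y\bigr)
\]
shows that one equation becomes redundant on such a hyperplane. We can discard
that equation after blowing up the locus where $w$ degenerates, and then apply
B\'ezout's theorem again. This locus is exactly the dual special cycle. The
exceptional divisor contributes its Segre class, and hence its virtual class.

The expression of virtual classes through Segre classes is standard
\cite[\S6.1]{Ful}, \cite{Sie}. The device of blowing up the zeros of a linear
form on an obstruction bundle and passing to its kernel is familiar from the
cosection localization of Kiem and Li \cite{KL}.

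\subsection{Organization of the paper}
In \S\ref{s:theta} we recall the higher theta series and reduce to transverse
Lagrangians. In \S\ref{s:fourier} we prove the Fourier duality, without
reference to shtukas. In \S\ref{s:level} we attach the relevant linear algebra
to a family of shtukas and determine two signs. The proof of Theorem
\ref{thm:chow} is completed in \S\ref{s:proof}.

\subsection{Notation}
Chow groups have $\Qlbar$-coefficients. We use the intersection theory of
\cite{Ful}, as extended to Deligne--Mumford stacks in \cite{Vis,Kre}. For an
unramified map $Z\to T$, we write $s(Z,T)$ for the Segre class of its normal
cone. The symbol $\{\cdot\}_j$ denotes the part of dimension $j$, and
$c(E-E')=c(E)/c(E')$. Projective bundles parametrize lines.

We write $\Fr$ for the $q$-power Frobenius of a stack over $k$. A section $a$
of a vector bundle $E$ gives a section $a^{(q)}$ of $\Fr^*E$. The projection
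$X'\times T\to T$ is denoted by $\pr$, and pullbacks of bundles are often
suppressed. Degrees are taken on $X'$, except those of $\frL$ and $\omega_X$.
The quadratic character of $X'/X$ is $\varepsilon\colon\Pic(X)\to\{\pm1\}$. We
fix a nontrivial character $\psi\colon k\to\Qlbar^\times$, and a character
$\chi\colon\Pic(X')\to\Qlbar^\times$ with $\chi\circ\nu^*=\varepsilon^n$.

\section{Higher theta series and transverse Lagrangians}\label{s:theta}

This section collects what we need from \cite{FYZ1,FYZ2}, rewrites the virtual
classes in classical terms, and makes a first reduction.

\subsection{The higher theta series}\label{ss:theta}
Fix $\frL$, and write $\Sht=\Sht^r_{U(n),\frL}$. An $S$-point of $\Sht$
consists of:
\begin{itemize}
\item legs $x_1,\dots,x_r\in X'(S)$;
\item rank $n$ bundles $\cF_0,\dots,\cF_r$ on $X'\times S$, with Hermitian
isomorphisms
$h_\cF\colon\cF_i\to\sigma^*\cF_i^*\ot\nu^*(\omega_X\ot\frL)$;
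\item modifications $\cF_{i-1}\supset\cF_i^\flat\subset\cF_i$ respecting the
forms, whose two quotients are line bundles on the graphs of $x_i$ and
$\sigma x_i$ respectively;
\item an isometry $\cF_r\cong(\mathrm{id}\times\Fr_S)^*\cF_0$.
\end{itemize}
The two graphs are disjoint. Hence $\cF_i^\sharp=\cF_{i-1}+\cF_i$ is a vector
bundle, and it is the Hermitian dual of $\cF_i^\flat$. The stack $\Sht$ is a
smooth Deligne--Mumford stack of pure dimension $rn$, locally of finite type
over $k$.

For a rank $m$ bundle $\cE$ on $X'$, the special cycle
$\zeta\colon\cZ_\cE\to\Sht$ classifies maps $t_i\colon\cE\to\cF_i$ compatible
with the modifications and with Frobenius. The map $\zeta$ is finite and
unramified. Pulling back $h_\cF$ along $t_0$ gives a Hermitian map
$a\colon\cE\to\sigma^*\cE^*\ot\nu^*(\omega_X\ot\frL)$ defined over $k$, and
$\cZ_\cE$ is the disjoint union of the corresponding pieces $\cZ_\cE(a)$. For
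these facts see \cite[\S\S6--7]{FYZ1} and \cite[\S2]{FYZ2}. A virtual class
$[\cZ_\cE]=\sum_a[\cZ_\cE(a)]$ of dimension $r(n-m)$ is constructed in
\cite[Definition 4.8]{FYZ2}.

A Lagrangian $\cE\subset\cG$ gives an extension
\[
0\to\cE\to\cG\to\sigma^*\cE^*\ot\nu^*\frL\to0,
\]
whose class $e_{\cG,\cE}$ pairs with $a$ by Serre duality. Put
\begin{equation}\label{eq:theta}
\begin{aligned}
\Theta(\cE)&=\sum_a\psi(\langle e_{\cG,\cE},a\rangle)\,\zeta_*[\cZ_\cE(a)],\\
\widetilde Z^r_m(\cG,\cE)&=\chi(\det\cE)\,
q^{n(\deg\cE-\deg\frL-\deg\omega_X)/2}\,\Theta(\cE).
\end{aligned}
\end{equation}
The class in the Introduction is the image of this one under the finite map
$\Sht\to\Sht^r_{GU(n)}$. So it suffices to prove Theorem \ref{thm:chow} for
quasi-compact open substacks $\cU\subset\Sht$.

\subsection{Virtual classes and Segre classes}
Let $\Bun$ be the stack of Hermitian bundles as above, and let $\Hk$ classify
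the data in the first three bullet points. Then $\Sht$ is the fiber product of
$(\cF_0,\cF_r)\colon\Hk\to\Bun\times\Bun$ with the graph of Frobenius, and this
fiber product is transverse. We access $[\cZ_\cE]$ through the following
published description, which is also the starting point of \cite{FYZ3}. It may
be taken as the definition.

\begin{thm}[{\cite[\S\S5--6]{FYZ2}}]\label{thm:input}
Let $\mathscr M\to\Bun$ be the total space of the perfect complex
$\RHom(\cE,\cF)$. Let $\mathscr H\to\Hk$ be the total space of the homotopy
limit of
\[
\RHom(\cE,\cF_0)\leftarrow\RHom(\cE,\cF_1^\flat)\to\RHom(\cE,\cF_1)
\leftarrow\cdots\to\RHom(\cE,\cF_r).
\]
The derived fiber product $\mathscr Z$ of
$\mathscr H\to\mathscr M\times\mathscr M$ with the graph of Frobenius is
quasi-smooth. Its classical truncation is $\cZ_\cE$, and its fundamental class
is $[\cZ_\cE]$.
\end{thm}

Let $N_{\cE,i}=\pr_*(\cE^*\ot\cF_i/\cF_i^\flat)$, a rank $m$ bundle on $\Sht$,
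and let $N_\cE=\bigoplus_{i=1}^rN_{\cE,i}$.

\begin{lemma}\label{lem:segre}
We have $[\cZ_\cE]=\{c(N_\cE)\cap s(\cZ_\cE,\Sht)\}_{r(n-m)}$.
\end{lemma}

\begin{proof}
Frobenius has zero differential. So the tangent complex of
$\mathscr Z\to\Sht$ is the fiber of the projection from the above homotopy
limit to its last term. This fiber is an iterated extension of the fibers of
the maps $\RHom(\cE,\cF_i^\flat)\to\RHom(\cE,\cF_i)$, which are
$N_{\cE,i}[-1]$. It is therefore $N'[-1]$ for a vector bundle $N'$ of rank $mr$
with $c(N')=c(N_\cE)$.

Since $\Sht$ is smooth, the fundamental class of $\mathscr Z$ is the
intersection of the normal cone $C_{\cZ_\cE/\Sht}\subset N'$ with the zero
section (\cite[\S7]{BF}, \cite[\S3]{Khan}). By \cite[Example 4.1.8]{Ful} this
is the stated class.
\end{proof}

Derived geometry plays no further role.

\subsection{Reduction to transverse Lagrangians}\label{ss:transverse}
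Two Lagrangians in $\cG$ are \emph{transverse} if their generic fibers are
complementary.

\begin{lemma}
Given Lagrangians $\cE_1,\cE_2\subset\cG$, there is a Lagrangian transverse to
both.
\end{lemma}

\begin{proof}
Let $F=k(X)$. The Lagrangians in the generic fiber of $\cG$ are the $F$-points
of a form of the Grassmannian $\mathrm{Gr}(m,2m)$. Those transverse to $\cE_j$
form a dense open subvariety. It is a torsor under a vector space of Hermitian
forms, and so is an affine space over $F$. As $F$ is infinite, the two open
subvarieties have a common $F$-point. Take its saturation in $\cG$.
\end{proof}

It thus suffices to prove Theorem \ref{thm:chow} for transverse pairs: the
general case follows by using it twice and taking the union of the two sets
$\Sigma$.

\section{Generalities on Fourier transform of cycles}\label{s:fourier}

This section contains the main argument. Throughout, $T$ is a smooth connected
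Deligne--Mumford stack of finite type over $k$.

\subsection{Recollections on localized top Chern classes}
Let $\phi$ be a section of a rank $e$ bundle $E$ on a pure-dimensional stack
$P$, with zero locus $Z(\phi)$. Write
$\eu(\phi)\in\CH_{\dim P-e}(Z(\phi))$ for its localized top Chern class
\cite[\S14.1]{Ful}. We use five standard facts.
\begin{enumerate}
\item[(C1)] We have $\eu(\phi)=\{c(E)\cap s(Z(\phi),P)\}_{\dim P-e}$. This
class commutes with restriction to open substacks, and its image in $\CH_*(P)$
is $c_e(E)\cap[P]$ \cite[Propositions 6.1(a) and 14.1]{Ful}.
\item[(C2)] Let $0\to E'\to E\to L\to0$ be exact with $L$ a line bundle, and
suppose that the image of $\phi$ in $L$ cuts out a Cartier divisor $H$. Then
$\eu(\phi)=\eu(\phi|_H)$, where $\phi|_H$ is viewed as a section of $E'|_H$.
This is the functoriality of Gysin maps \cite[Theorem 6.5]{Ful} for
$0\subset E'\subset E$.
\item[(C3)] We have $c_e(\Fr^*E)=q^ec_e(E)$. If $\phi'$ is a section of another
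bundle, then $\eu(\phi',\phi^{(q)})=q^e\eu(\phi',\phi)$ on the common support.
Indeed, the splitting principle and the same functoriality reduce this to
$e=1$, where $\phi^{(q)}=\phi^{\ot q}$.
\item[(C4)] Let $A$ be a vector bundle on $T$. If a closed substack
$Z\subset T$ is embedded in the total space of $A$ by a section of $A|_Z$, then
$s(Z,A)=c(A)^{-1}\cap s(Z,T)$ \cite[Example 4.2.6]{Ful}.
\item[(C5)] Let $\pi\colon\mathbf P(A\oplus\cO)\to T'$ be a projective bundle
over any base, and let $\xi=c_1(\cO(1))$. For $E$ of rank $e$ on $T'$, we have
$\pi_*(\xi^jc_e(E(1)))=c_{e+j-\rank A}(E-A)$. This follows from
$\sum_i\pi_*\xi^i=c(A)^{-1}$ \cite[\S\S3.1--3.2]{Ful}.
\end{enumerate}

\subsection{Frobenius chains}
Let $V$ be a finite-dimensional $k$-vector space, and put $V_T=V\ot_k\cO_T$.
Then $\Fr^*V_T=V_T$ canonically.

\begin{defn}
A \emph{Frobenius chain} of rank $u$ and step $m$ in $V_T$ is a sequence of
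rank $u$ sub-bundles $U_0,\dots,U_r$ such that $U_r=\Fr^*U_0$, and such that
each $U_{i-1}+U_i$ is a sub-bundle of rank $u+m$.
\end{defn}

For such a chain, $U_i^\flat=U_{i-1}\cap U_i$ is a sub-bundle of rank $u-m$,
whose formation commutes with base change. Consider the two bundles of rank
$d=mr$,
\[
N=\bigoplus_{i=1}^rU_i/U_i^\flat,\qquad
C=\bigoplus_{i=1}^rU_{i-1}/U_i^\flat .
\]
For $v\in V$, let $Z_v\subset T$ be the closed substack on which $v$ lies in
every $U_i$. Define
\begin{equation}\label{eq:z}
z(v)=\text{the image of }\{c(N)\cap s(Z_v,T)\}_{\dim T-d}\text{ in }\CH^d(T).
\end{equation}

The annihilators $U_i^\perp$ form a Frobenius chain of step $m$ in $V^*_T$,
which we call the \emph{dual chain}. For $w\in V^*$ it gives a substack
$Z_w^\perp$ and a class $z^\perp(w)$. The role of $N$ for the dual chain is
played by $C^*$, because
\[
U_i^\perp/(U_{i-1}+U_i)^\perp\cong\bigl((U_{i-1}+U_i)/U_i\bigr)^*
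\cong(U_{i-1}/U_i^\flat)^*.
\]

\begin{thm}\label{thm:fourier}
For every $w\in V^*$ and every nontrivial character $\psi$ of $k$,
\[
\sum_{v\in V}\psi(w(v))\,z(v)=(-1)^dq^u\,z^\perp(w)\quad\text{in }\CH^d(T).
\]
\end{thm}

For $r=0$ this is the familiar Fourier transform of the indicator function of
a subspace of $V$. A chain with $r=0$ has the same $z$ and $z^\perp$ as the
chain $(U_0,U_0)$ of step $0$, so in the proof we assume $r\ge1$.

\subsection{The total sum}
Put
\[
A=\bigoplus_{i=1}^rU_i^\flat,\qquad B=\bigoplus_{i=0}^{r-1}U_i,\qquad
\pi\colon P=\mathbf P(A\oplus\cO_T)\to T.
\]
Thus $\rank B=ur$ and $B/A=C$. On $P$ there are homogeneous coordinates
$a_1,\dots,a_r,y$, where $a_i$ is a section of $U_i^\flat(1)$ and $y$ is a
section of $\cO(1)$. Consider
\begin{equation}\label{eq:Phi}
\Phi=\Bigl(a_1^{(q)}-y^{q-1}a_r,\ (a_2-a_1)^{(q)},\ \dots,\
(a_r-a_{r-1})^{(q)}\Bigr).
\end{equation}
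Here $a_1$ lies in $U_0(1)$, $a_r$ lies in $U_r(1)=(\Fr^*U_0)(1)$, and
$a_{i+1}-a_i$ lies in $U_i(1)$. So $\Phi$ is a section of
$(\Fr^*B)(q)=\Fr^*(B(1))$.

\begin{lemma}\label{lem:zeros}
The support of $Z(\Phi)$ is $\coprod_{v\in V}Z_v$, where $Z_v$ is embedded in
$P$ by $a_1=\dots=a_r=v$, $y=1$. The part of $\eu(\Phi)$ carried by $Z_v$
pushes forward to $q^{u(r-1)}z(v)$ on $T$.
\end{lemma}

\begin{proof}
At a zero of $\Phi$ all the $a_i$ are equal. If $y$ vanished there, they would
all vanish, which is impossible. So we may work on the chart $y=1$, which is
the total space of $A$. On this chart, consider the section
\[
\phi=(a_1^{(q)}-a_r,\ a_2-a_1,\ \dots,\ a_r-a_{r-1})
\quad\text{of}\quad B'=U_r\oplus U_1\oplus\dots\oplus U_{r-1}.
\]
By (C3), $\eu(\Phi)=q^{u(r-1)}\eu(\phi)$. The equation $a^{(q)}=a$ cuts out the
constant scheme $V$ in the affine space attached to $V$. Hence
$Z(\phi)=\coprod_vZ_v$ as stacks. By (C1) and (C4), the part of $\eu(\phi)$ on
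$Z_v$ is $\{c(B'-A)\cap s(Z_v,T)\}_{\dim T-d}$. Finally, $c(B'-A)=c(N)$.
\end{proof}

Summing over $v$ and using (C1), (C3) and (C5), we find
\[
q^{u(r-1)}\sum_vz(v)=\pi_*c_{ur}\bigl(\Fr^*(B(1))\bigr)=q^{ur}c_d(B-A).
\]
That is,
\begin{equation}\label{eq:total}
\sum_{v\in V}z(v)=q^uc_d(C).
\end{equation}

\subsection{The sum over an affine hyperplane}
Fix $w\in V^*$ with $Z_w^\perp\ne T$. Let $\beta\colon T'\to T$ be the blow-up
along $Z_w^\perp$, with exceptional divisor $Y$ (possibly empty). The stack
$T'$ is integral, and $\beta$ is birational.

\begin{lemma}\label{lem:hyperplane}
For every $\lambda\in k^\times$,
\[
\sum_{w(v)=\lambda}z(v)=q^{u-1}\beta_*\sum_{j\ge0}c_{d-j}(C)\,Y^j .
\]
\end{lemma}

\begin{proof}
Consider the linear form $B\to\cO_T$ given by $(b_i)\mapsto\sum_iw(b_i)$. Its
image is the ideal of $Z_w^\perp$. Indeed, omitting $U_r$ does no harm, since
the ideal $w(U_r)$ is generated by $q$-th powers of elements of $w(U_0)$. On
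$T'$ we therefore obtain an exact sequence of vector bundles
\[
0\to K\to B\to\cO(-Y)\to0 .
\]
On $P'=P\times_TT'$ it induces an exact sequence
\begin{equation}\label{eq:K}
0\to\Fr^*(K(1))\to\Fr^*(B(1))\to\cO(-qY)\ot\cO(q)\to0 .
\end{equation}
As $w$ is defined over $k$, we have $w(a^{(q)})=w(a)^q$. So the image of $\Phi$
in $\cO(-qY)\ot\cO(q)\subset\cO(q)$ is a telescoping sum, equal to
\begin{equation}\label{eq:AS}
w(a_r)^q-y^{q-1}w(a_r)=\prod_{\lambda'\in k}\bigl(w(a_r)-\lambda'y\bigr).
\end{equation}

Let $H\subset P'$ be defined by $w(a_r)=\lambda y$. Since $\lambda\ne0$, this
is a relative hyperplane over $T'$, of class $\xi$. In particular $H$ is flat
over $T'$, so $\cO(-qY)\to\cO$ remains injective on $H$. Since \eqref{eq:AS}
vanishes on $H$, the restriction $\Phi|_H$ is a section of $\Fr^*(K(1))$, a
bundle of rank $ur-1$.

The zeros of $\Phi|_H$ are the preimages of those $Z_v\subset P$ with
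$w(v)=\lambda$. Such a $Z_v$ does not meet $Z_w^\perp$, because $w(v)\ne0$.
Let $\Omega\subset P'$ be the open substack lying over $T'-Y$ on which all the
factors of \eqref{eq:AS} with $\lambda'\ne\lambda$ are invertible. Then
$\Omega$ is also open in $P$. It contains all the zeros of $\Phi|_H$, and no
other zeros of $\Phi$. On $\Omega$ the section \eqref{eq:AS} is an equation for
$H$. Applying (C2) to \eqref{eq:K} on $\Omega$, we see that $\eu(\Phi|_H)$ is
the part of $\eu(\Phi)$ carried by $\coprod_{w(v)=\lambda}Z_v$.

Now push forward to $T$. Lemma \ref{lem:zeros}, together with (C1), (C3) and
(C5), gives
\[
q^{u(r-1)}\sum_{w(v)=\lambda}z(v)
=\beta_*\pi_*\Bigl(\xi\cdot c_{ur-1}\bigl(\Fr^*(K(1))\bigr)\Bigr)
=q^{ur-1}\beta_*c_d(K-A).
\]
The lemma follows, since $c(K-A)=c(C)/(1-Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fourier}}
Suppose first that $Z_w^\perp=T$. Then $Z_v$ is empty unless $w(v)=0$, and
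$z^\perp(w)=c_d(C^*)=(-1)^dc_d(C)$. So the theorem reduces to
\eqref{eq:total}.

Otherwise $s(Z_w^\perp,T)=\beta_*\sum_{j\ge1}(-1)^{j-1}Y^j$ by
\cite[Corollary 4.2.2]{Ful}. Multiplying by $c(C^*)$ gives
\[
(-1)^dz^\perp(w)=-\beta_*\sum_{j\ge1}c_{d-j}(C)\,Y^j .
\]
Thus Lemma \ref{lem:hyperplane} says that for each $\lambda\ne0$,
\[
\sum_{w(v)=\lambda}z(v)=q^{u-1}\bigl(c_d(C)-(-1)^dz^\perp(w)\bigr).
\]
Using \eqref{eq:total} and $\sum_{\lambda\ne0}(\psi(\lambda)-1)=-q$, we
conclude that
\[
\sum_v\psi(w(v))z(v)
=q^uc_d(C)-q^u\bigl(c_d(C)-(-1)^dz^\perp(w)\bigr)=(-1)^dq^uz^\perp(w).
\]
This proves the theorem. \qed

\section{Generalities on level structures}\label{s:level}

We now explain how shtukas give rise to Frobenius chains. We then compute the
two signs that enter the final comparison.

\subsection{Chains attached to shtukas}\label{ss:chains}
Let $T$ be as in \S\ref{s:fourier}, equipped with a map to $\Sht$. Let $\Sigma$
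be a finite $\sigma$-stable set of closed points of $X'$ that the legs avoid.

For a coherent sheaf $\cQ$ on $X'$ supported in $\Sigma$, the sheaf
$\pr_*(\cQ\ot\cF_i)$ is a vector bundle of rank $n\deg\cQ$ that does not depend
on $i$. Comparing $i=0$ with $i=r$ identifies it with its Frobenius pullback.
By Lang's theorem \cite[Proposition 4.1.1]{Katz}, its Frobenius-fixed sections
form an \'etale local system $V(\cQ)$ of $k$-vector spaces, and
\[
V(\cQ)\ot_k\cO_T=\pr_*(\cQ\ot\cF_i).
\]
In particular $V$ is an exact functor. Only finitely many $\cQ$ will occur at a
time. We replace $T$ by a connected finite \'etale cover on which their
$V(\cQ)$ are constant, and treat these as finite vector spaces.

For a vector bundle $\cA$ on $X'$, put
$\cA^\dagger=\sigma^*\cA^*\ot\nu^*\frL^{-1}$. The form $h_\cF$ gives a perfect
$\omega_{X'}$-valued pairing $(\cdot,\cdot)$ between $\cA\ot\cF_i$ and
$\cA^\dagger\ot\cF_i$, linear in the first variable and $\sigma$-linear in the
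second. Let $\cB\subset\cA$ be a subsheaf with $\cA/\cB$ supported in $\Sigma$.
The sum of the residues of $(\cdot,\cdot)$ along $\Sigma$ commutes with
Frobenius. So it gives a perfect $k$-bilinear pairing
\begin{equation}\label{eq:res}
\langle\cdot,\cdot\rangle\colon
V(\cA/\cB)\times V(\cB^\dagger/\cA^\dagger)\to k .
\end{equation}
For $\cB\subset\cC\subset\cA$, the annihilator of $V(\cC/\cB)$ is
$V(\cC^\dagger/\cA^\dagger)$.

Call $\cA$ \emph{positive} if $H^1(\cA\ot\cF)=0$ at every geometric point of
the base, for each $\cF$ among the $\cF_i$, $\cF_i^\flat$ and $\cF_i^\sharp$.
Over a quasi-compact base, any $\cA$ becomes positive after a sufficiently
ample twist.

\begin{lemma}\label{lem:chain}
Suppose that $\cA$ and $\cB^\dagger$ are positive. Then the bundles
$U_i=\pr_*(\cA\ot\cF_i)$ form a Frobenius chain of step $\rank\cA$ in
$V(\cA/\cB)_T$, with
\[
U_i/U_i^\flat=\pr_*(\cA\ot\cF_i/\cF_i^\flat).
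\]
Under \eqref{eq:res}, the dual chain is formed by the bundles
$\pr_*(\cB^\dagger\ot\cF_i)$.
\end{lemma}

\begin{proof}
The list of bundles $\cF$ above is stable under Hermitian duality. So Serre
duality gives $H^0(\cB\ot\cF)=H^0(\cA^\dagger\ot\cF)=0$ on geometric fibers.
For each $\cF$ we obtain an exact sequence of vector bundles, compatible with
base change,
\[
0\to\pr_*(\cA\ot\cF)\to V(\cA/\cB)_T\to R^1\pr_*(\cB\ot\cF)\to0 .
\]
Thus the $U_i$ and the $\pr_*(\cA\ot\cF_i^\sharp)$ are sub-bundles, and
$U_r=\Fr^*U_0$. By positivity, $\pr_*(\cA\ot-)$ preserves the exactness of
\[
0\to\cF_i^\flat\to\cF_{i-1}\oplus\cF_i\to\cF_i^\sharp\to0
\quad\text{and}\quad
0\to\cF_i^\flat\to\cF_i\to\cF_i/\cF_i^\flat\to0 .
\]
The first sequence gives $U_{i-1}+U_i=\pr_*(\cA\ot\cF_i^\sharp)$ and
$U_i^\flat=\pr_*(\cA\ot\cF_i^\flat)$. The second gives the formula for
$U_i/U_i^\flat$, and hence the step. Finally, Serre duality identifies
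$U_i^\perp=(R^1\pr_*(\cB\ot\cF_i))^*$ with $\pr_*(\cB^\dagger\ot\cF_i)$,
compatibly with the residue pairing.
\end{proof}

\subsection{The Gauss sum}
The space $V(\cQ)$ is a module over the semilocal ring $R$ of $X'$ at $\Sigma$.
Let $\operatorname{div}\cQ=\sum_y\operatorname{length}(\cQ_y)\,y$. The next
computation is classical; compare \cite{Weil} and \cite[\S2.3]{FYZ3}.

\begin{lemma}\label{lem:gauss}
Let $b$ be a nondegenerate symmetric $k$-bilinear form on $V(\cQ)$ such that
$b(\alpha f,g)=b(f,\sigma^*(\alpha)g)$ for all $\alpha\in R$. Then
$\operatorname{div}\cQ=\nu^*\Delta$ for a divisor $\Delta$ on $X$, and
\[
\sum_{f\in V(\cQ)}\psi(b(f,f))=\varepsilon(\Delta)^n\,q^{n\deg\cQ/2}.
\]
\end{lemma}

\begin{proof}
The summand $V(\cQ_y)$ is dual to $V(\cQ_{\sigma y})$ and orthogonal to the
other summands. This gives $\Delta$, and reduces us to the case where $\cQ$
lies over a single point $x$ of $X$. If $x$ is split, then $V(\cQ)$ is a sum of
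two isotropic subspaces, and the Gauss sum is $|V(\cQ)|^{1/2}$.

Suppose that $x$ is inert, with $y$ above it. Through the coefficient field of
$\widehat\cO_y$, the space $V(\cQ)$ is a vector space over the residue field
$k_y$, of dimension $n\operatorname{length}(\cQ)$. The form $b$ is the trace of
a nondegenerate $k_y/k_x$-Hermitian form. In an orthonormal basis, each
coordinate contributes the factor
\[
\sum_{\alpha\in k_y}\psi\bigl(\Tr_{k_y/k}(\alpha\bar\alpha)\bigr)
=1-(|k_x|+1)=-|k_y|^{1/2},
\]
since the norm $k_y^\times\to k_x^\times$ is onto with fibers of size
$|k_x|+1$. As $\varepsilon(x)=-1$, the formula follows.
\end{proof}

\subsection{The parity of the number of legs}
The following constraint will absorb the sign $(-1)^d$ of Theorem
\ref{thm:fourier}. It is not new; for trivial $\frL$ it is the known fact that
$\Sht$ is empty when $r$ is odd. Our proof adapts Mumford's argument with
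isotropic subspaces \cite{Mum}.

\begin{lemma}\label{lem:parity}
If $\Sht$ is nonempty, then $\varepsilon(\frL)^n=(-1)^r$.
\end{lemma}

\begin{proof}
Let $T\to\Sht$ be a point over a finite field. Choose a line bundle
$\mathfrak N$ on $X$ of large degree, and a section of
$\frL\ot\mathfrak N^{2}$ whose divisor $\Delta\neq0$ avoids the images of the
legs. Then $\cA=\nu^*\mathfrak N$ is positive, and the section identifies
$\cA^\dagger$ with $\cB=\cA(-\nu^*\Delta)$. The pairing \eqref{eq:res} becomes
a symmetric form on the even-dimensional space $V=V(\cA/\cB)$. By Lemma
\ref{lem:gauss}, its Gauss sum has sign
$\varepsilon(\Delta)^n=\varepsilon(\frL)^n$. This sign is $+1$ exactly when the
quadratic space $V$ is split, that is, when Frobenius preserves each of the two
families of Lagrangians in $V\ot\bar k$.

By Lemma \ref{lem:chain}, $U_0,\dots,U_r$ are Lagrangians, and consecutive ones
meet in codimension one. So they alternate between the two families. Since
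$U_r=\Fr^*U_0$, Frobenius preserves the families exactly when $r$ is even.
\end{proof}

\section{Proof of the generic modularity theorem}\label{s:proof}

We now deduce Theorem \ref{thm:chow} from Theorem \ref{thm:fourier} by
completing a square. Fix a nonempty quasi-compact open $\cU\subset\Sht$. By
\S\ref{ss:transverse}, we may assume that $\cE_1$ and $\cE_2$ are transverse.

\subsection{Three Lagrangians in a finite symplectic space}
Put $\cK_1=(\cG/\cE_2)^*$ and $\cK_2=(\cG/\cE_1)^*$. Transversality gives
inclusions of rank $2m$ bundles
\[
\cK_1\oplus\cK_2\subset\cG^*\subset\cE_1^*\oplus\cE_2^*,
\qquad\text{with }\cK_j=\cG^*\cap\cE_j^* .
\]
The form $h_\cG$ identifies $(\cG^*)^\dagger$ with $\cG^*$,
$(\cE_1^*)^\dagger$ with $\cK_2$, and $(\cE_2^*)^\dagger$ with $\cK_1$. Let
\[
\cQ=\cG^*/(\cK_1\oplus\cK_2)\cong\cE_1^*/\cK_1 .
\]
Since $\cK_1\cong\sigma^*\cE_2\ot\nu^*\frL^{-1}$, we have
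\begin{equation}\label{eq:det}
\cO(\operatorname{div}\cQ)\cong
(\det\cE_1)^{-1}\ot(\sigma^*\det\cE_2)^{-1}\ot\nu^*\frL^{m}.
\end{equation}

Choose an effective divisor $D$ on $X'$, pulled back from $X$, whose support
$\Sigma$ contains that of $\cQ$. Take it so large that both bundles
$\cA_j=\cE_j^*(D)$ are positive over $\cU$. Put $\cB_j=\cK_j(-D)$, so that
$\cB_1^\dagger=\cA_2$ and $\cB_2^\dagger=\cA_1$. We will prove Theorem
\ref{thm:chow} with this $\Sigma$.

Consider a connected component of $\cU\times_{(X')^r}(X'-\Sigma)^r$. Let $T$ be
a connected finite \'etale cover of it on which the local systems
$V_j=V(\cA_j/\cB_j)$ are constant. Pullback to $T$ is injective on Chow groups,
since pushing forward again multiplies by the degree. So it suffices to compare
the two theta series on $T$.

For a map $g$ of bundles, let $g^\dagger$ be its $\sigma$-conjugate transpose,
with twists by line bundles suppressed. On rational maps
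$f,g\colon\cG\to\cF_0$, the pairing of \S\ref{ss:chains} is
\begin{equation}\label{eq:form}
(f,g)=\tr\bigl(h_\cG^{-1}g^\dagger h_\cF f\bigr).
\end{equation}
It is skew-Hermitian, so \eqref{eq:res} is a symplectic form on
$V_1\oplus V_2$. The subspaces $V_1$ and $V_2$ are Lagrangian. Because $\cG^*$
is self-dual, so is
\[
\Lambda=V\bigl(\cG^*/(\cB_1\oplus\cB_2)\bigr)\subset V_1\oplus V_2 .
\]
Write $f=f_1+f_2$ for the components of $f\in V_1\oplus V_2$. The subspaces
$\Lambda_j=\Lambda\cap V_j=V(\cK_j/\cB_j)$ both have cardinality
$M=q^{mn\deg D}$. The projection of $\Lambda$ to $V_j$ is
$W_j=V(\cE_j^*/\cB_j)$. Since $\Lambda$ is Lagrangian, $W_1$ is the annihilator
of $\Lambda_2$ in $V_1$, and $W_2$ is the annihilator of $\Lambda_1$ in $V_2$.

For $f,g\in\Lambda$, put
\[
b(f,g)=\langle f_1,g_2\rangle,\qquad \frq(f)=b(f,f).
\]
The relation $\langle f,g\rangle=0$ says that $b$ is symmetric. Its radical is
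$\Lambda_1\oplus\Lambda_2$, and the quotient of $\Lambda$ by this radical is
$V(\cQ)$. Lemma \ref{lem:gauss} applies, because \eqref{eq:form} is
sesquilinear. Hence $\operatorname{div}\cQ=\nu^*\Delta$ for a divisor $\Delta$
on $X$, and
\begin{equation}\label{eq:G}
G:=\sum_{g\in\Lambda}\psi(\frq(g))=M^2\,\varepsilon(\Delta)^n\,q^{n\deg\cQ/2}.
\end{equation}

\subsection{Rewriting the theta series}
By Lemma \ref{lem:chain}, the bundles $\pr_*(\cA_j\ot\cF_i)$ form a Frobenius
chain of step $m$ in $(V_j)_T$, and the chains for $j=1,2$ are dual. Let
$z_j\colon V_j\to\CH^{mr}(T)$ be the associated functions \eqref{eq:z}. Let
$\Theta_j$ be the pullback of $\Theta(\cE_j)$ to $T$.

We compute $\langle e_{\cG,\cE},a\rangle$ as the residue of a \v Cech cocycle,
with the sign convention used in the proof below. Another convention changes
this pairing by a sign independent of $\cE$. That amounts to replacing the
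arbitrary character $\psi$ by its inverse.

\begin{lemma}\label{lem:rewrite}
We have
\[
M\,\Theta_1=\sum_{f\in\Lambda}\psi(-\frq(f))\,z_1(f_1),\qquad
M\,\Theta_2=\sum_{g\in\Lambda}\psi(\frq(g))\,z_2(g_2).
\]
\end{lemma}

\begin{proof}
We first identify the cycles. Over a $T$-scheme $S$, consider sections $t_i$ of
$\cA_1\ot\cF_i$. They are compatible with the modifications if and only if
$t_{i-1}=t_i$ in $\cA_1\ot\cF_i^\sharp$ for all $i$. This means that they all
have the same image $v$ in $V_1\ot\cO_S$. They are then compatible with
Frobenius if and only if $v^{(q)}=v$, that is, $v$ is a locally constant
element of $V_1$. Finally, they lie in $\cE_1^*\ot\cF_i$ if and only if
$v\in W_1$. Hence, as stacks,
\[
\cZ_{\cE_1}\times_{\Sht}T=\coprod_{v\in W_1}Z_v .
\]
As the legs avoid $D$, Lemma \ref{lem:chain} identifies the bundle $N$ of the
first chain with $N_{\cE_1}$. By Lemma \ref{lem:segre}, the part of the virtual
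class carried by $Z_v$ pushes forward to $z_1(v)$.

Next we identify the phases. Let $\iota\colon\cE_1\to\cG$ be the inclusion, so
that $\kappa=\iota^\dagger h_\cG$ is the quotient map
$\cG\to\sigma^*\cE_1^*\ot\nu^*\frL$. Away from $\Sigma$, let
$\rho\colon\cG\to\cE_1$ be the projection along $\cE_2$. On an affine
neighborhood of $\Sigma$, choose a retraction $\rho'$ of $\iota$. Then
$\rho'-\rho=e\kappa$, where $e$ is a \v Cech cocycle representing
$e_{\cG,\cE_1}$.

Take a geometric point of $Z_v$, with map $t\colon\cE_1\to\cF_0$ and Hermitian
map $a=t^\dagger h_\cF t$. The map $t\rho'\colon\cG\to\cF_0$ is regular and
Frobenius-fixed along $\Sigma$, so it defines an element $f\in\Lambda$. Its
components $f_1=v$ and $f_2$ are represented by $t\rho$ and $te\kappa$. Since
$\kappa h_\cG^{-1}\rho^\dagger=(\rho\iota)^\dagger=1$, we have
\[
(te\kappa,t\rho)=\tr\bigl(h_\cG^{-1}\rho^\dagger ae\kappa\bigr)=\tr(ae).
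\]
Summing residues along $\Sigma$ gives
\[
\langle e_{\cG,\cE_1},a\rangle=\langle f_2,f_1\rangle=-\frq(f).
\]
Each $v\in W_1$ has $M$ preimages in $\Lambda$, and $\frq$ is constant on them.
This proves the first formula. Exchanging the indices replaces
$\langle f_2,f_1\rangle$ by $\langle f_1,f_2\rangle$, which gives the second.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:chow}}
Let $u$ be the rank of the first chain. Apply Theorem \ref{thm:fourier} with
the linear form $\langle\cdot,g_2\rangle$ and the character
$\lambda\mapsto\psi(-2\lambda)$, and insert the result in Lemma
\ref{lem:rewrite}. This gives
\[
(-1)^{mr}q^uM\,\Theta_2=\sum_{v\in V_1}z_1(v)
\sum_{g\in\Lambda}\psi\bigl(\frq(g)-2\langle v,g_2\rangle\bigr).
\]
If $v\notin W_1$, then translating $g$ by $\Lambda_2$ shows that the inner sum
vanishes. If $v=f_1$ with $f\in\Lambda$, then the argument of $\psi$ is
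$\frq(g-f)-\frq(f)$, so the inner sum is $G\,\psi(-\frq(f))$. By Lemma
\ref{lem:rewrite} again,
\begin{equation}\label{eq:compare}
(-1)^{mr}q^uM\,\Theta_2=G\,\Theta_1 .
\end{equation}

It remains to match the constants. By Serre duality and the Hermitian
structure, $\cF_0$ has Euler characteristic $n\deg\frL$. So Riemann--Roch and
\eqref{eq:det} give
\[
q^u=M\,q^{n(m\deg\frL-\deg\cE_1)},\qquad
\deg\cQ=2m\deg\frL-\deg\cE_1-\deg\cE_2 .
\]
Substituting these and \eqref{eq:G} into \eqref{eq:compare}, we obtain
\begin{equation}\label{eq:powers}
q^{n\deg\cE_2/2}\,\Theta_2=\gamma\,q^{n\deg\cE_1/2}\,\Theta_1,
\qquad\text{where }\gamma=(-1)^{mr}\varepsilon(\Delta)^n .
\end{equation}
Now apply $\chi$ to \eqref{eq:det}. Since $\varepsilon$ is trivial on norms,
$\chi(\sigma^*\det\cE_2)=\chi(\det\cE_2)^{-1}$. By Lemma \ref{lem:parity},
$\chi(\nu^*\frL^m)=(-1)^{mr}$. Therefore
\begin{equation}\label{eq:signs}
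\chi(\det\cE_2)=\gamma\,\chi(\det\cE_1).
\end{equation}
Multiply \eqref{eq:powers} by \eqref{eq:signs} and use $\gamma^2=1$. In view of
\eqref{eq:theta}, the result says that
$\widetilde Z^r_m(\cG,\cE_1)=\widetilde Z^r_m(\cG,\cE_2)$ on $T$. This proves
Theorem \ref{thm:chow}, and with it Theorem \ref{thm:main}. \qed

\end{document}
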